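\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\CC{{\mathbf C}}
\def\R{{\mathfrak R}}
\def\F{{\mathbf F}}
\def\L{{\mathbf L}}
\def\Sz{\mathbf{Sz}}
\def\Gal{\mathrm{Gal}}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Mat{\mathrm{Mat}}
\def\I{\mathrm{Id}}
\def\fchar{\mathrm{char}}
\def\SL{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Hyperelliptic jacobians and traces modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{ZarhinTexel} Zarhin showed that in characteristic $0$ the
jacobian $J(C_f)$ of the hyperelliptic curve
$$C_f: y^2=f(x)$$
has endomorphism ring $\Z$ whenever $f$ is irreducible, $q\ge 8$ is a
power of $2$, and the degree and Galois group of $f$ are either $q+1$ and
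$\L_2(q)=\SL_2(\F_q)$, or $q^2+1$ and the Suzuki group $\Sz(q)$. This
extended his theorem on symmetric and alternating Galois groups
\cite{ZarhinMRL}. He deduced the result from a property of the Galois
module $V=J(C_f)_2$ that he called {\sl very simplicity}: the only
Galois-stable unital subalgebras of $\End_{\F_2}(V)$ are the two obvious ones.

The main difficulty is to show that $V$ is not a tensor product of smaller
modules over $\F_2$. In \cite{ZarhinTexel} this is done by taking the
list of all irreducible representations of the group in characteristic
$2$, due to Brauer and Nesbitt \cite{BN} for $\L_2(q)$ and quoted from
Martineau \cite{Mart} for $\Sz(q)$, and deciding from traces of explicit
matrices which of them are defined over $\F_2$. The proof also uses the
classification of subgroups of both groups, and the Brauer--Nesbitt
theorem on characters of defect zero. The later treatments known to us
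\cite{ZarhinClifford,ZarhinSt} refer back to this proof, and
\cite{ZarhinU3} carries its method over to unitary groups.

In this paper we prove the same theorem without the lists of
representations, the lists of subgroups, or Brauer theory. The main idea
is as follows. No nontrivial element of the group fixes three roots of
$f$, and so {\sl every element is either unipotent on $V$ or has trace
$1$}. In $\F_2$ a product equals $1$ only if both factors do. Hence, if
$V=V_1\otimes V_2$, then a factor of even dimension has the same trace
function as $V$, and this forces it to be as large as $V$.

The framework is Zarhin's. The passage from very simplicity to
endomorphisms (\S\ref{endo}) and the reduction to tensor products in the
manner of Clifford \cite{Clifford} (\S\ref{vs}) are taken from
\cite{ZarhinMRL,ZarhinTexel}; we reprove them in the short form needed
here. Our contribution is the trace argument (Theorem \ref{tensor}),
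together with the remark that Lemmas \ref{index}, \ref{action} and
\ref{onto}, which are known facts with short direct proofs, supply
everything else. Parities of character values have been used to exclude
tensor decompositions in other settings; see \cite{Morotti} for symmetric
groups.

Here is the plan. The theorem is stated in \S\ref{mainr}, and its
assertion on endomorphisms is derived from very simplicity in
\S\ref{endo}. In \S\ref{groups} we identify the action of the group on
the roots of $f$. In \S\ref{torsion} we restate the theorem in terms of a
permutation module, the Steinberg representation. Its tensor
decompositions are treated in \S\ref{St}, and the proof is completed in
\S\ref{vs}.

\section{Main results}
\label{mainr}

Let $K$ be a field with $\fchar(K)\ne 2$, let $K_a$ be an algebraic
closure, and put $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$ over
$K$, let $\End(X)$ be its ring of $K_a$-endomorphisms, put
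$\End^0(X)=\End(X)\otimes\Q$, and let $X_2$ be the $2$-torsion subgroup of
$X(K_a)$. The latter is a $\Gal(K)$-module of dimension $2\dim(X)$ over
$\F_2$. We call $X$ {\sl supersingular} if it is $K_a$-isogenous to a
power of a supersingular elliptic curve.

\begin{defn}[\cite{ZarhinTexel}]
Given a representation $\rho:G\to\Aut_{\F_2}(V)$, call a subalgebra
$R\subset\End_{\F_2}(V)$ {\sl normal} if $\I\in R$ and
$\rho(s)R\rho(s)^{-1}\subset R$ for all $s\in G$. The $G$-module $V$ is
{\sl very simple} if $\F_2\cdot\I$ and $\End_{\F_2}(V)$ are the only
normal subalgebras.
\end{defn}

This property depends only on $\rho(G)$, and it persists when $\rho(G)$ is
enlarged.

\begin{lem}
\label{vsend}
If $X\ne 0$ is an abelian variety over $K$ with very simple
$\Gal(K)$-module $X_2$, then $\End(X)=\Z$, or else $\fchar(K)>0$ and $X$
is supersingular.
\end{lem}

The proof is given in \S\ref{endo}.

\begin{thm}
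\label{main}
Let $f\in K[x]$ be separable of degree $n$, with set of roots
$\R\subset K_a$ and Galois group $\Gal(f)$. Suppose that $\Gal(f)$ has a
subgroup $G$ of one of the following two kinds:
\begin{enumerate}
\item[(i)] $G\cong\L_2(q)$, where $q=2^m\ge 4$ and $n=q+1$;
\item[(ii)] $G\cong\Sz(q)$, where $q=2^{2k+1}\ge 8$ and $n=q^2+1$, and $G$
is transitive on $\R$.
\end{enumerate}
Then the jacobian $J(C_f)$ of $y^2=f(x)$ has the following properties:
\begin{enumerate}
\item[(a)] $J(C_f)_2$ is a very simple $\Gal(K)$-module;
\item[(b)] $\End(J(C_f))=\Z$, or else $\fchar(K)>0$ and $J(C_f)$ is
supersingular.
\end{enumerate}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{ZarhinTexel} (Theorem 2.4 there).
In the Suzuki case that theorem assumes that $f$ is irreducible and
$\Gal(f)\cong\Sz(q)$, so $G=\Gal(f)$ is transitive. In fact transitivity
in (ii) is automatic, since proper subgroups of $\Sz(q)$ have index at
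least $q^2+1$ (\cite{HB}, Ch.~XI, Remark 3.12(e)), but we shall not use
this. For $q\ge 8$ the supersingular alternative was later excluded by a
separate argument \cite{ZarhinSt}, which takes (a) as an input.
\end{rem}

\section{Proof of Lemma \ref{vsend}}
\label{endo}

We use the following standard facts (\cite{MumfordAV}, \S\S 19, 21, 22).
The additive group of $\End(X)$ is free of finite rank. Over $K_a$ the
variety $X$ is isogenous to a product of simple ones. If $Y$ is simple and
$\End^0(Y)$ has center $\Q$, then $\dim_{\Q}\End^0(Y)$ is $1$ or $4$
(Albert). An elliptic curve $Y$ has $\dim_{\Q}\End^0(Y)=4$ only if the
characteristic is positive and $Y$ is supersingular.

Put $E=\End(X)$. Multiplication by $2$ is a separable isogeny, so an
endomorphism that kills $X_2$ lies in $2E$. Thus $E/2E$ is a subalgebra of
$\End_{\F_2}(X_2)$. It is normal, because a Galois conjugate of an
endomorphism is an endomorphism. If $E/2E=\F_2\cdot\I$, then $E$ has rank
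$1$, so $E=\Z$.

Otherwise $E/2E=\End_{\F_2}(X_2)$, and $E$ has rank $(2\dim X)^2$. Let $Z$
be the center of $E$. Since $E/Z$ is torsion-free, $Z/2Z$ embeds in the
center $\F_2$ of $E/2E$. So $\End^0(X)$ has center $\Q$ (compare
\cite{ZarhinCS}, \S 2). Consequently $X$ is isogenous to a power $Y^r$ of
a simple variety, $\End^0(X)\cong\Mat_r(\End^0(Y))$, and $\End^0(Y)$ has
center $\Q$ and dimension $(2\dim Y)^2$. By the facts above, $\dim Y=1$,
the characteristic is positive and $Y$ is supersingular. \qed

\section{Permutation groups}
\label{groups}

From now on $G$ is $\L_2(q)$ or $\Sz(q)$, with $q$ as in Theorem
\ref{main}. Put $N=q$ in the first case and $N=q^2$ in the second. The
group $G$ has a natural action on a set $\Omega$ of $N+1$ points, the
projective line over $\F_q$ or the Suzuki ovoid. We need the following
basic properties of this action.
\begin{enumerate}
\item[(P1)] $G$ is simple, non-abelian and transitive, and only the
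identity fixes three points.
\item[(P2)] The stabilizer $G_b$ of $b\in\Omega$ has a normal subgroup
$U_b$ that is simply transitive on $\Omega\setminus\{b\}$, and $G_b/U_b$
is cyclic of order $q-1$.
\item[(P3)] Every involution of $U_b$ is central in $U_b$.
\end{enumerate}
For $\L_2(q)$ these are classical: $G_\infty$ consists of the maps
$x\mapsto\lambda x+\mu$ with $\lambda\ne0$, and $U_\infty$ consists of the
translations. For $\Sz(q)$ they are established together with the
construction of the group (\cite{Suzuki}; \cite{HB}, Ch.~XI, \S 3).

It follows that $\#(G)=(N+1)N(q-1)$, that the $U_b$ are the Sylow
$2$-subgroups of $G$, and that $U_b$ contains all involutions of $G_b$.

\begin{lem}
\label{fixed}
If $s\in G$ has an odd number of fixed points in $\Omega$, then its order
is a power of $2$.
\end{lem}

\begin{proof}
Suppose that some power $t$ of $s$ has odd prime order $p$. Then $s\ne1$,
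so by (P1) it fixes exactly one point $b$. As $p\nmid N$, the element $t$
fixes a second point $c$, and its set of fixed points is $\{b,c\}$. Since
$s$ commutes with $t$, it preserves this set. So $s$ fixes $c$, a
contradiction.
\end{proof}

\begin{lem}
\label{index}
No proper subgroup of $G$ has index a power of $2$.
\end{lem}

\begin{proof}
Let $[G:H]$ be a power of $2$. Then $G=HU_b$ for every $b$, because $H$
and $U_b$ have coprime indices.

Suppose that $H$ contains an involution $z$. As $\#(\Omega)$ is odd, $z$
fixes some $b$, so $z$ is central in $U_b$ by (P3). Since $G=HU_b$, every
$G$-conjugate of $z$ is an $H$-conjugate and lies in $H$. These conjugates
generate the simple group $G$, so $H=G$.

Suppose that $H$ has odd order. Then for each $b$ the stabilizer
$H_b\cong G_b/U_b$ is cyclic of odd order $q-1>1$. By Lemma \ref{fixed}
and (P1), applied to a generator, $H_b$ fixes exactly one point $b'\ne b$.
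Comparing orders gives $H_{b'}=H_b$, so $(b')'=b$. This divides $\Omega$
into pairs, which is impossible.
\end{proof}

\begin{lem}
\label{action}
Under the hypotheses of Theorem \ref{main}, the $G$-sets $\R$ and $\Omega$
are isomorphic.
\end{lem}

\begin{proof}
First we check that $G$ is transitive on $\R$ in case (i). Let
$O\subset\R$ be an orbit with more than one point. The simple group $G$
acts faithfully on $O$. So the permutation representation $\CC^O$ contains
a nontrivial character of $U_\infty\cong\F_q$, as well as the trivial one.
Conjugation by the maps $x\mapsto\lambda x$ permutes the $q-1$ nontrivial
characters transitively. Hence all $q$ characters occur, and $\#(O)\ge q$.
Lemma \ref{index} excludes $\#(O)=q$, so $O=\R$.

In both cases, then, $\R\cong G/H$ with $\#(H)=N(q-1)$. Having odd index,
$H$ contains some $U_b$. Therefore $H$ either fixes $b$ or is transitive
on $\Omega$. The latter is impossible, because $N+1$ is prime to $N$ and
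larger than $q-1$, and so does not divide $\#(H)$. Thus $H\subset G_b$,
and the two groups have the same order.
\end{proof}

\section{Points of order $2$}
\label{torsion}

For a finite set $B$ of odd cardinality put
$$Q_B=\Big\{h:B\to\F_2 \;\Big|\; \sum_{b\in B}h(b)=0\Big\}.$$
A permutation $s$ of $B$ acts by $(sh)(b)=h(s^{-1}b)$. The space $\F_2^B$
of all functions is the direct sum of $Q_B$ and the line of constants.
Hence $\dim(Q_B)=\#(B)-1$ and
\begin{equation}
\label{trace}
\tr(s\mid Q_B)=\#\{b\in B\mid sb=b\}-1 \pmod 2 .
\end{equation}

The next lemma is classical (\cite{MumfordTheta}, Ch.~IIIa, \S 2).

\begin{lem}
\label{two}
If $f\in K[x]$ is separable of odd degree $n\ge5$, with set of roots $\R$,
then $J(C_f)_2\cong Q_{\R}$ as $\Gal(K)$-modules.
\end{lem}

\begin{proof}
The smooth projective curve $C_f$ has genus $(n-1)/2$ and one point
$\infty$ at infinity. For $\alpha\in\R$ put $P_\alpha=(\alpha,0)$; the
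divisor of $x-\alpha$ is $2(P_\alpha)-2(\infty)$. Send a function in
$Q_{\R}$ with support $T$ to the class of
$$e_T=\sum_{\alpha\in T}\big((P_\alpha)-(\infty)\big).$$
This is a Galois-equivariant homomorphism $Q_{\R}\to J(C_f)_2$ between
groups of order $2^{n-1}$, so it suffices to prove injectivity. If $e_T$
is the divisor of $u+vy$ with $u,v\in K_a(x)$, then after scaling
$(u+vy)^2=\prod_{\alpha\in T}(x-\alpha)$. So $uv=0$, and the product is
$u^2$ or $v^2f$. This forces $T=\emptyset$ or $T=\R$. As $\#(T)$ is even,
$T=\emptyset$.
\end{proof}

Everything now rests on one statement about the groups of \S\ref{groups}.

\begin{thm}
\label{red}
The $G$-module $Q_\Omega$ is very simple.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{red}]
By Lemma \ref{action}, $Q_{\R}$ is a very simple $G$-module. The group
$\Gal(K)$ acts on it through its quotient $\Gal(f)$, which contains $G$.
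So Lemma \ref{two} gives (a), and Lemma \ref{vsend} then gives (b).
\end{proof}

Theorem \ref{red} is proved in \S\ref{vs}.

\section{Steinberg representation}
\label{St}

Put $V=Q_\Omega$. This module of dimension $N$ is the Steinberg
representation of $G$ over $\F_2$. Write
$\rho:\F_2[G]\to\End_{\F_2}(V)$ for the action of the group algebra. The
following lemma, and the device of summing over a Sylow subgroup, go back
to Steinberg \cite{Steinberg}.

\begin{lem}
\label{onto}
The map $\rho$ is surjective. In particular, $V$ is simple, and only
scalars commute with $\rho(G)$.
\end{lem}

\begin{proof}
Let $v_b\in V$ be the characteristic function of $\Omega\setminus\{b\}$.
For $h\in V$ we have
$$\sum_{u\in U_b}uh=h(b)\,v_b .$$
Indeed, the left side has value $Nh(b)=0$ at $b$, and by (P2) it has value
$\sum_{c\ne b}h(c)=h(b)$ at every other point. Applying an element of $G$
that takes $b$ to $a$, we find that the image of $\rho$ contains the
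operator $h\mapsto h(b)v_a$ for all $a,b\in\Omega$. The forms
$h\mapsto h(b)$ span the dual of $V$. The vectors $v_a$ span $V$, since
$v_a+v_c$ has support $\{a,c\}$ for $a\ne c$. So these operators span
$\End_{\F_2}(V)$.
\end{proof}

\begin{thm}
\label{tensor}
If $V\cong V_1\otimes_{\F_2}V_2$ for $\F_2[G]$-modules $V_1$ and $V_2$,
then one of them has dimension $1$.
\end{thm}

\begin{proof}
Let $\rho_i$ be the action of $\F_2[G]$ on $V_i$. As $N$ is even, we may
assume that $\dim(V_1)$ is even. We claim that
\begin{equation}
\label{same}
\tr\,\rho_1(s)=\tr\,\rho(s)\qquad\text{for all } s\in G.
\end{equation}
If the order of $s$ is a power of $2$ (possibly $1$), then $\rho_1(s)$ and
$\rho(s)$ are unipotent operators on spaces of even dimension, so both
traces are $0$. For any other $s$, Lemma \ref{fixed} and \eqref{trace}
give
$$\tr\,\rho_1(s)\cdot\tr\,\rho_2(s)=\tr\,\rho(s)=1 .$$
The factors lie in $\F_2$, so $\tr\,\rho_1(s)=1$. This proves
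\eqref{same}.

By linearity \eqref{same} holds on all of $\F_2[G]$. If $\rho_1(x)=0$,
then
$$\tr\big(\rho(x)\rho(y)\big)=\tr\,\rho_1(xy)=0
\qquad\text{for all } y\in\F_2[G].$$
By Lemma \ref{onto}, $\rho(y)$ is an arbitrary operator, so $\rho(x)=0$.
Thus $\End_{\F_2}(V)$ is a quotient of the image of $\rho_1$, and
$N^2\le\dim(V_1)^2$. Hence $\dim(V_2)=1$.
\end{proof}

\section{Very simplicity}
\label{vs}

The remaining argument is a condensed form of \cite{ZarhinTexel}, Lemma
7.4 and Theorem 7.5.

\begin{proof}[Proof of Theorem \ref{red}]
Let $R\subset\End_{\F_2}(V)$ be a normal subalgebra. The group $G$ acts on
it by conjugation.

{\bf Step 1}. {\sl $R$ is a matrix algebra over $\F_2$.} The radical $I$
of $R$ is nilpotent and $G$-stable, so $IV$ is a $G$-submodule different
from $V$. By Lemma \ref{onto}, $IV=0$. Thus $I=0$ and $R$ is semisimple.
Let $e_1,\dots,e_r$ be its primitive central idempotents. The group $G$
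permutes the summands of $V=\bigoplus e_iV$, and does so transitively
because $V$ is simple. So $r$ divides $N$, and $r=1$ by Lemma \ref{index}.
By Wedderburn's theorems, $R\cong\Mat_d(F)$ for a finite field $F$. The
non-abelian simple group $G$ acts trivially on the center $F$, because
$\Aut(F)$ is cyclic. By Lemma \ref{onto}, $F=\F_2$.

{\bf Step 2}. {\sl $d=1$ or $d=N$.} Every $\Mat_d(\F_2)$-module is a direct
sum of copies of $V_1=\F_2^d$. So we can write $V=V_1\otimes_{\F_2}V_2$ as
a vector space, with $R=\End_{\F_2}(V_1)\otimes\I$. Let $s\in G$. By the
Skolem--Noether theorem, $s$ acts on $R$ as conjugation by
$\rho_1(s)\otimes\I$ for some $\rho_1(s)\in\Aut_{\F_2}(V_1)$. The
centralizer of $R$ is $\I\otimes\End_{\F_2}(V_2)$, and therefore
$$\rho(s)=\rho_1(s)\otimes\rho_2(s)$$
for some $\rho_2(s)\in\Aut_{\F_2}(V_2)$. The two factors are determined up
to nonzero scalars, hence uniquely, since the field is $\F_2$. It follows
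that $\rho_1$ and $\rho_2$ are representations of $G$. By Theorem
\ref{tensor}, either $\dim(V_1)=1$ and $R=\F_2\cdot\I$, or $\dim(V_2)=1$
and $R=\End_{\F_2}(V)$.
\end{proof}

\end{document}
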